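\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,bbm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{questions}{Questions}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\one}{\mathbbm 1}
\newcommand{\mca}{\mathcal A}
\newcommand{\mcd}{\mathcal D}
\newcommand{\mcf}{\mathcal F}
\newcommand{\mch}{\mathcal H}
\newcommand{\mcn}{\mathcal N}
\newcommand{\mco}{\mathcal O}
\newcommand{\mcs}{\mathcal S}
\newcommand{\mcw}{\mathcal W}
\newcommand{\sch}{\mathrm{Sch}}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\dist}{dist}

\title{On the principal angles between spectral subspaces of quantum observables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
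\maketitle

\begin{abstract}
We consider two spectral projections of Berezin--Toeplitz operators whose classical boundaries meet at a point where the Poisson bracket is non-zero. In any dimension, the norm of every polynomial in the projections is within $\mco(1/\log^2k)$ of its largest possible value. On surfaces, we locate the individual principal angles by a quantization rule. The rule shows that this rate is optimal, gives a Landau--Widom law with bounded remainder, and explains a mod $4$ pattern observed for spin operators. We also disprove the conjecture that disjoint boundaries force asymptotic commutativity, and prove it for almost all thresholds.
\end{abstract}
\tableofcontents

\section{Introduction}
Let $M$ be a closed K\"ahler manifold with a prequantum line bundle $L$, and let $\mch_k$ be the space of holomorphic sections of $L^{\otimes k}$. Let $A,B$ be self-adjoint Toeplitz operators on $\mch_k$ with principal symbols $F,G$. We consider orthogonal projections $P,Q$ with
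\[
\one_{(0,\infty)}(A)\le P\le\one_{[0,\infty)}(A),\qquad
\one_{(0,\infty)}(B)\le Q\le\one_{[0,\infty)}(B).
\]
This includes the spectral projection of a Toeplitz operator $T$ for an interval with endpoints $a<b$: take $A=(T-a)(b-T)$.

Write $\mca$ for the free unital complex algebra on two idempotents $\mathsf x,\mathsf y$. For $f\in\mca$, let $M_f$ be the supremum of the norm of $f$ over all pairs of orthogonal projections. Let $N_k(t_1,t_2)$ count the eigenvalues of $PQP$ in $[t_1,t_2]\subset(0,1)$. These eigenvalues are squared cosines of principal angles between the ranges of $P$ and $Q$.

\begin{questions} Let $k\to\infty$.
\begin{enumerate}
\item When does $\|f(P,Q)\|$ converge to $M_f$, and how fast?
\item How many eigenvalues of $PQP$ stay away from $0$ and $1$, and where are they?
\item Does $[P,Q]$ tend to $0$ when $F^{-1}(0)$ and $G^{-1}(0)$ are disjoint?
\end{enumerate}
\end{questions}

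These questions come from the work of Shabtai \cite{S1,S2}. For certain spectral projections of spin operators he proved that $\|f(P,Q)\|\to M_f$, without a rate, and in some cases that $N_k(t,1-t)=\mco(\log k)$ \cite[Theorems 1.1, 1.4, 1.7]{S2}. He conjectured \cite[Section 6.3]{S2} that on any surface, transversally intersecting boundaries give convergence to $M_f$, while disjoint boundaries give $\|[P,Q]\|\to0$.

The closest later result is also his \cite[Theorem 2.11, Corollary 2.14]{S3}. It gives convergence to $M_f$, again without a rate, when $A$ belongs to a quantum integrable system and its flow is periodic on a Liouville torus that suitably crosses $G^{-1}(0)$. This covers the first half of the conjecture when $F^{-1}(0)$ is a connected regular level. On a surface, the bounds obtained there are $N_k(t,1-t)\to\infty$ and $N_k(t,1-t)=o(k)$.

For time and band limiting, the answer to the second question goes back to Slepian \cite{Sl} and Landau--Widom \cite{LW}; see \cite{DIK} for individual eigenvalues of Toeplitz matrices with jumps. Related logarithmic laws for spatial compressions of Schr\"odinger projections are studied in \cite{DL,MZ}. The spin case is treated numerically and by conformal field theory in \cite{BBEPV}. Our quantization rule resembles the singular Bohr--Sommerfeld rules of \cite{CP}, although $PQP$ is not a Toeplitz operator and those rules do not apply to it.

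\subsection{Main results}
The first result needs no integrability, and its hypothesis concerns one point.

\begin{theorem}\label{rate}
Let $M$ have any dimension. Assume that $F(p)=G(p)=0$ and $\{F,G\}(p)\ne0$ for some $p\in M$. Then for every $f\in\mca$,
\[
0\le M_f-\|f(P,Q)\|=\mco\left(1/\log^2k\right).
\]
\end{theorem}

In the remaining results $M$ is a surface, $0$ is a regular value of $F$ and $G$, and the curves $\Sigma=F^{-1}(0)$ and $\Sigma'=G^{-1}(0)$ are transversal. They need not be connected. Put $X=\Sigma\cap\Sigma'$.

\begin{theorem}\label{count}
Assume $X\neq\emptyset$. For $0<t_1<t_2<1$,
\[
N_k(t_1,t_2)=\frac{\#X}{4\pi^2}\,\log\frac{t_2(1-t_1)}{t_1(1-t_2)}\,\log k+\mco(1).
\]
Moreover, the rate in Theorem \ref{rate} is optimal for every such pair: there is $f\in\mca$ with $\limsup_k\,(M_f-\|f(P,Q)\|)\log^2k>0$.
\end{theorem}

Both assertions follow from a description of the individual eigenvalues. For $s\in\RR$ put
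\[
\lambda(s)=\frac1{1+e^{-2\pi s}},\qquad \gamma(s)=\arg\Gamma\left(\tfrac12+is\right),\quad\gamma(0)=0.
\]
For $p\in X$ write $\{F,G\}(p)=\epsilon_pc_p$ with $\epsilon_p=\pm1$ and $c_p>0$, and split $X=X_+\cup X_-$ accordingly. The signs alternate along each curve. Let $\varphi_p\in(0,\pi)$ be the angle of the corner of $\{F>0,\ G>0\}$ at $p$.

Parametrize each component of $\Sigma$ by $\zeta=e^{i\theta}$, where $\theta$ is an angle variable. Thus $\{F,\theta\}=\nu$, where $2\pi/\nu>0$ is the period of the Hamiltonian flow on that component. If the component contains $2l$ points of $X$, assign to each polynomial $R$ of degree less than $l$ the numbers
\begin{equation}\label{amplitudes}
b_p=R(\zeta_p)\prod_{\tilde p\ne p}\left(1-\zeta_p/\zeta_{\tilde p}\right)^{-\frac12+i\epsilon_{\tilde p}s},
\end{equation}
where $p,\tilde p$ run over those points. Taking all components together, we obtain a subspace of $\CC^X$. It is the graph of a unitary map $S(s):\CC^{X_+}\to\CC^{X_-}$ (Lemma \ref{circle}).

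A prime will always mark the object obtained by exchanging $A$ and $B$. Thus $\epsilon'_p=-\epsilon_p$ and $S'(s):\CC^{X_-}\to\CC^{X_+}$.

We call $k$ \emph{non-resonant} if neither $A$ nor $B$ has an eigenvalue in $[-k^{-3},k^{-3}]$. If $\Sigma$ is connected, let $\psi_0$ be the lowest eigensection of $A$ in the range of $P$. In general each component has its own section $\psi_0$, defined in Subsection \ref{ladder}. Using the components through $p$, set
\[
\vartheta_p=\arg\frac{\psi_0(p)}{\psi_0'(p)},\qquad
\tau_p=\exp i\left(\vartheta_p+\epsilon_p\left[\frac{\varphi_p}2+\gamma(s)-s\log\frac{kc_p}{\nu\nu'}\right]\right).
\]
We will see that $\psi_0(p)$ and $\psi_0'(p)$ are non-zero for large $k$. Let $\tau_\pm$ be the diagonal matrices $(\tau_p)_{p\in X_\pm}$, and define the unitary matrix
\[
\mcs_k(s)=\tau_+^{-1}S'(s)\,\tau_-\,S(s).
\]

\begin{theorem}\label{rule}
Assume $X\ne\emptyset$. There is $\delta>0$ with the following property. For each compact interval $I\subset\RR$ and all large non-resonant $k$, the numbers $s$ for which $\lambda(s)$ is an eigenvalue of $PQP$ agree on $I$, up to $k^{-\delta}$, with the real roots of
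\[
\det\left(1-\mcs_k(s)\right)=0.
\]
That is, there is a one-to-one matching, covering all elements of both collections that lie in $I$, in which partners differ by at most $k^{-\delta}$. Eigenvalues are counted with multiplicity, and a root is counted $\dim\ker(1-\mcs_k(s))$ times.
\end{theorem}

The answer to the third question depends on resonances.

\begin{theorem}\label{disjoint}
\begin{enumerate}
\item If $X=\emptyset$, then $\|[P,Q]\|=\mco(k^{-\infty})$ along non-resonant $k$.
\item On the unit sphere, let $A=T_k(x_3^2+\frac12x_1)-a$ and $B=T_k(x_3)$. For all $a\in(\frac12,1)$ the curves $\Sigma,\Sigma'$ are regular and disjoint. Nevertheless, for a residual set of such $a$, we have $\|[P,Q]\|=\frac12$ for infinitely many $k$.
\end{enumerate}
\end{theorem}

\begin{remark}
Since $\dim\mch_k=\mco(k)$, the Borel--Cantelli lemma shows that for almost every $(a,b)$, all large $k$ are non-resonant for $A-a$, $B-b$. If $\Sigma$ and $\Sigma'$ are connected, non-resonance can be omitted from both theorems. Indeed, by Lemma \ref{spacing} a resonance of $A$ can then be removed by adding $\pm\nu/2k$ to $A$ without changing $P$, and likewise for $B$.
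\end{remark}

\subsection{Examples}
Let $J_1,J_2,J_3$ be the spin operators in dimension $n=2j+1$. They arise from the unit sphere with $k=n-1$, as $J_a=\frac{k+2}2T_k(x_a)$. Let $P_{a,n}=\one_{(0,\infty)}(J_a)$.

Simulations of Le Floch indicate that $\|[P_{1,n},P_{3,n}]\|$ depends on $n$ modulo $4$, and Polterovich settled the case $n\equiv2$ (see \cite[Figure 1]{S2}). We obtain the whole pattern.

\begin{theorem}\label{spin}
For the pair $P_{3,n},P_{1,n}$, Theorem \ref{rule} holds for all large $n$, with the equation
\begin{equation}\label{spinrule}
2s\log(2n)-2\gamma(s)+\tfrac\pi2(n-2)\in2\pi\ZZ.
\end{equation}
Consequently, with $\gamma_E$ denoting Euler's constant,
\[
\|[P_{1,n},P_{3,n}]\|=\frac12-\frac{\pi^4\dist(n-2,4\ZZ)^2}{64\,(\log(8n)+\gamma_E)^2}+\mco\left(\frac1{\log^4n}\right).
\]
\end{theorem}

\begin{example}
For $0<\alpha<\frac12$, let $P_{a,\alpha,n}$ be the spectral projection of $J_a$ for its $\lfloor\alpha n\rfloor$ smallest positive eigenvalues, as in \cite{S2}. The upper threshold can be taken to be $\alpha k+t$ with $t$ in a fixed finite set, so our results apply.

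Theorem \ref{rate} gives the rate $\mco(1/\log^2n)$ in \cite[Theorem 1.4]{S2} for every $\alpha$. Theorem \ref{count} applies to $P_{3,\alpha,n},P_{1,n}$ with $\#X=4$. It also applies to $P_{3,\alpha,n},P_{1,\alpha,n}$, for which the logarithmic bound was left open in \cite{S2}. Here $\#X=8$ if $8\alpha^2<1$, and $\#X=6$ if $8\alpha^2>1$.
\end{example}

\section{Preliminaries}
We write $h=1/k$ and $D=-i\partial$ on the line or the circle. Inner products are linear in the first entry. The parameter $s$ stays in a fixed compact interval, estimates are uniform in it, and
\[
\lambda=\lambda(s),\qquad\mu=\sqrt\lambda.
\]
The positive constants $C,\delta$ and the Schwartz seminorm $\|\cdot\|_\sch$ may change from line to line.

Fix an even $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Fix a smooth non-decreasing $\Theta$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $\tau>0$,
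\begin{equation}\label{sharp}
\|(Q-\Theta(B/\tau))\phi\|\le\|\chi(B/\tau)\phi\|,
\end{equation}
and similarly for $P$. For $g\in\{\chi,\Theta\}$, self-adjoint $H_1,H_2$ and a continuous linear map $W$, Fourier inversion gives
\begin{equation}\label{transfer}
g(H_1/\tau)W-Wg(H_2/\tau)=\frac1{2\pi}\int\frac{\widehat{\partial g}(t)}{it}\left(e^{itH_1/\tau}W-We^{itH_2/\tau}\right)dt.
\end{equation}

\subsection{Two projections}
Let $P_\varphi$ be the projection of $\CC^2$ onto the span of $(\cos\varphi,\sin\varphi)$. By \cite{H}, $\mch_k$ is an orthogonal sum of joint eigenlines of $P,Q$ and of planes on which $(P,Q)\cong(P_0,P_\varphi)$ with $0<\varphi<\frac\pi2$. Such a plane contributes the eigenvalue $\cos^2\varphi$ to $PQP$, and the eigenvalues $1\pm\cos\varphi$ to $P+Q$. Hence $\lambda$ has the same multiplicity for $PQP$ as $1+\mu$ has for $P+Q$.

We also have $M_f=\max_{[0,\pi/2]}\|f(P_0,P_\varphi)\|$. For $f=g(\mathsf{xy})\mathsf{xy}-g(\mathsf{yx})\mathsf{yx}$ with $g$ a polynomial,
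\begin{equation}\label{normformula}
\|f(P,Q)\|=\max_{t\in\sigma(PQP)}|g(t)|\sqrt{t(1-t)}.
\end{equation}
See \cite[Section 2]{S2}.

\subsection{Toeplitz operators}
Let $T_k(g)$ be the compression to $\mch_k$ of multiplication by $g$. A Toeplitz operator is a sequence $T_k(g(\cdot,k))+\mco(h^\infty)$, where $g(\cdot,k)\sim\sum h^lg_l$ in $C^\infty(M)$. The series is its full symbol and $g_0$ is its principal symbol. The coherent state $\xi_p$ is a unit vector orthogonal to the sections vanishing at $p$, so that $\psi(p)=\langle\psi,\xi_p\rangle\xi_p(p)$.

We use the following standard facts \cite{C,ChP,KS}. Here $T,\tilde T$ have principal symbols $g,\tilde g$.
\begin{enumerate}
\item[(T1)] Toeplitz operators are uniformly bounded and form a $*$-algebra. Full symbols compose by bidifferential operators, with leading term $g\tilde g$. The operator $\frac ih[T,\tilde T]$ is Toeplitz with principal symbol $\{g,\tilde g\}$. For some fixed $r$,
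\[
\|T_k(g)T_k(\tilde g)-T_k(g\tilde g)\|\le Ch\|g\|_{C^r}\|\tilde g\|_{C^r}.
\]
\item[(T2)] If $T=T^*$ and $a$ is smooth, then $a(T)$ is Toeplitz with principal symbol $a\circ g$, and its full symbol vanishes outside $g^{-1}(\operatorname{supp}a)$. On a surface, $\trace T=\frac1{2\pi h}\int_Mg+\mco(1)$.
\item[(T3)] $(T-g(p))\xi_p=\mco(h^{1/2})$. If $g(p)=0$ and $\partial g(p)=0$, then $T\xi_p=\mco(h)$.
\end{enumerate}
Here $\partial g$ is the $(1,0)$ part of $dg$. Property (T3) follows from the first two terms of the Berezin transform and of the product of symbols. Together they give $\|T\xi_p\|^2=h|\partial g(p)|^2+\mco(h^2)$ when $g(p)=0$.

\subsection{A pair of projections on the line}
For $\epsilon=\pm1$ define
\[
L_\epsilon=\one_{D>0}+\one_{\epsilon y>0}-1-\mu,\qquad
\mcf_\epsilon v(y)=\frac1{\sqrt{2\pi}}\int e^{i\epsilon yt}v(t)\,dt.
\]
Then $\mcf_\epsilon D=-\epsilon y\mcf_\epsilon$ and $\mcf_\epsilon\epsilon y=D\mcf_\epsilon$, so $\mcf_\epsilon L_\epsilon=L_{-\epsilon}\mcf_\epsilon$. Recall that $\one_{D>0}-\frac12$ has the principal value kernel $\frac i{2\pi(y-t)}$. With principal branches, put
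\[
\phi_\epsilon=(-iy)^{-\frac12+i\epsilon s},\qquad
u_\epsilon=(1+\mu^{-1}\one_{\epsilon y>0})\phi_\epsilon,\qquad
\varpi_\epsilon=e^{i\epsilon(\frac\pi4+\gamma(s))}.
\]

\begin{lemma}\label{line}
\begin{enumerate}
\item $\mcf_\epsilon(\one_{\epsilon y>0}\phi_\epsilon)=\mu\varpi_\epsilon\phi_{-\epsilon}$, $\ \mcf_\epsilon u_\epsilon=\varpi_\epsilon u_{-\epsilon}$, and $L_\epsilon u_\epsilon=0$.
\item The function $\mathfrak r_\epsilon=L_\epsilon(\chi u_\epsilon)$ is smooth. Both it and its derivative are $\mco(1/|y|)$ at infinity.
\item There is a Schwartz function $\omega_\epsilon$ with $L_\epsilon\omega_\epsilon=\mathfrak r_\epsilon+\varpi_\epsilon\mcf_\epsilon^{-1}\mathfrak r_{-\epsilon}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $a=-\frac12+i\epsilon s$. For $\epsilon y>0$ we have $\phi_\epsilon=e^{i\epsilon\pi/4+\pi s/2}|y|^a$. The first identity follows from
\[
\int_0^\infty e^{iyt}t^a\,dt=\Gamma(1+a)(-iy)^{-1-a},\qquad|\Gamma(\tfrac12+is)|^2=\frac\pi{\cosh\pi s}.
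\]
Using it for both signs, with $\mcf_{-\epsilon}=\mcf_\epsilon^{-1}$, gives the second identity. It also gives $\one_{D>0}u_\epsilon=(1+\mu)\phi_\epsilon$, hence $L_\epsilon u_\epsilon=0$.

It follows that $\mathfrak r_\epsilon(y)=\frac i{2\pi}\int\frac{\chi(t)-\chi(y)}{y-t}u_\epsilon(t)\,dt$, which proves part 2. Finally, take
\begin{align*}
\omega_\epsilon&=\chi(y)u_\epsilon+\chi(D)u_\epsilon-u_\epsilon\\
&=\chi(D)\chi(y)u_\epsilon-(1-\chi(D))(1-\chi(y))u_\epsilon.
\end{align*}
The first line gives the required equation. In the second line, the first term has Fourier transform in $C_c^\infty$. The other term is Schwartz because the Fourier transform of the symbol $(1-\chi)u_\epsilon$ is Schwartz away from $0$.
\end{proof}

\subsection{A pair of projections on the circle}
On $L^2(\Sigma,d\theta)$, let $\Pi_+$ be the projection onto the non-negative Fourier modes of each component, and let $E=\Sigma\cap\{G>0\}$. On a component containing $2l$ points of $X$, define
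\[
w=\prod_p(1-\zeta/\zeta_p)^{-\frac12+i\epsilon_ps},\qquad\Phi_b=Rw\quad(\deg R<l),
\]
where $b$ is given by (\ref{amplitudes}). By interpolation, the polynomials $R$ correspond bijectively to the vectors $b_+=b|_{X_+}$. Near $\theta_p$,
\begin{equation}\label{singularity}
\Phi_b=b_p\,\phi_{\epsilon_p}(\theta-\theta_p)+\mco(|b|).
\end{equation}
The next lemma is a classical Wiener--Hopf argument; compare \cite{R}.

\begin{lemma}\label{circle}
We have $\Pi_+(\one_E-\lambda)\Phi_b=0$, and the map $S(s):b_+\mapsto b_-$ is unitary. There is a linear operator $\mathcal G$, bounded on $L^q$ for every $1<q<2$, such that for each $u\in\operatorname{Im}\Pi_+$ the function $u-\mathcal G\Pi_+(\one_E-\lambda)u$ is of the form $\Phi_b$.
\end{lemma}
\begin{proof}
We work on one component. Let $\tilde w=\prod_p(1-\zeta_p/\zeta)^{-\frac12+i\epsilon_ps}$. The function $\zeta^lw/\tilde w$ is locally constant, and it is multiplied by $-e^{2\pi\epsilon_ps}$ as $\theta$ crosses $\theta_p$. The function $\one_E-\lambda$ is multiplied by the inverse factor. Therefore
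\[
(\one_E-\lambda)w=c\,\zeta^{-l}\tilde w
\]
with a constant $c\neq0$. So $(\one_E-\lambda)Rw$ has only negative modes.

Next, on the circle,
\[
(\one_E-\lambda)|Rw|^2=c\,\zeta^l|R|^2\Big/\prod_p(\zeta-\zeta_p).
\]
This is the restriction of a rational function vanishing at $0$ and $\infty$. Its residues with respect to $d\theta$ therefore sum to zero. By (\ref{singularity}) they equal $(1-\lambda)e^{\pi s}\epsilon_p|b_p|^2$, so $|b_+|=|b_-|$.

Finally, let $r=\Pi_+(\one_E-\lambda)u$. The functions $1/w$ and $1/\tilde w$ are bounded and holomorphic, inside and outside the circle respectively. Hence $\Pi_+(r/\tilde w)=c\,\Pi_+(\zeta^{-l}u/w)$, and $u/w-c^{-1}\zeta^l\Pi_+(r/\tilde w)$ is a polynomial of degree less than $l$. We take
\[
\mathcal Gr=c^{-1}\zeta^lw\,\Pi_+(r/\tilde w).
\]
Both $|w|^q$ and $|\tilde w|^q$ are comparable to $\prod_p|\zeta-\zeta_p|^{-q/2}$. For $1<q<2$ this is an $A_q$ weight, so $\Pi_+$ is bounded on the corresponding weighted $L^q$ space \cite{HMW}.
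\end{proof}

\section{Proof of Theorem \ref{rate}}
We construct an approximate Schr\"odinger representation at $p$, by imitating von Neumann's proof of its uniqueness. Write $\{F,G\}(p)=\epsilon c$ with $c>0$, and put
\[
\hat D=A/\sqrt{hc},\qquad\hat y=\epsilon B/\sqrt{hc}.
\]
For $z\in\RR^2$ let $O_z=z_1\hat y+z_2\hat D$, $\hat U(z)=e^{iO_z}$ and $U(z)=e^{i(z_1y+z_2D)}$. Recall that $U(w)U(z)=e^{i\varsigma/2}U(w+z)$, where $\varsigma=w_2z_1-w_1z_2$.

\begin{lemma}\label{weyl}
We have
\[
\|(\hat U(w)\hat U(z)-e^{i\varsigma/2}\hat U(w+z))\xi_p\|\le Ch^{1/2}|w||z|(1+|w|+|z|).
\]
For each $z$, the sequence $\langle\hat U(z)\xi_p,\xi_p\rangle$ has a positive limit.
\end{lemma}
\begin{proof}
Let $T$ be a Toeplitz operator whose principal symbol vanishes at $p$. Since $\|[T,\hat U(z)]\|\le Ch^{1/2}|z|$, (T3) gives
\begin{equation}\label{vanishing}
\|T\hat U(w)\hat U(z)\xi_p\|\le Ch^{1/2}(1+|w|+|z|).
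\end{equation}
This applies to $T=[\hat D,\hat y]+i$, and $[O_w,O_z]=\varsigma(T-i)$. The derivative of
\[
\phi(t)=\hat U(tw)\hat U(tz)\hat U((1-t)(w+z))\xi_p
\]
is $i\hat U(tw)[O_w,\hat U(tz)]\hat U((1-t)(w+z))\xi_p$. By Duhamel's formula and (\ref{vanishing}), it equals $it\varsigma\phi(t)+\mco(h^{1/2}|\varsigma|(1+|w|+|z|))$. Integration over $[0,1]$ proves the estimate.

Write the principal symbol of $h^{1/2}O_z$ as $g+\bar g$, with $g(p)=0$ and $\partial g(p)=0$. Let $K=h^{-1/2}T_k(g)$. Then $O_z=K+K^*+\mco(h^{1/2})$ and $K\xi_p=\mco(h^{1/2})$. The Toeplitz operator $[K,O_z]$ has the same principal symbol as $[K,K^*]$, so the value $a$ of this symbol at $p$ is real. By (\ref{vanishing}),
\[
\tfrac d{dt}\langle\hat U(tz)\xi_p,\xi_p\rangle=i\langle[K,\hat U(tz)]\xi_p,\xi_p\rangle+o(1)=-at\langle\hat U(tz)\xi_p,\xi_p\rangle+o(1).
\]
The limit is therefore $e^{-a/2}$.
\end{proof}

\begin{claim}\label{dense}
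$P+Q$ has an eigenvalue within $C/\log k$ of $1+\mu$.
\end{claim}
\begin{proof}
Let $g=\pi^{-1/4}e^{-y^2/2}$. For Schwartz functions $v$ define
\[
\mcw v=\frac1{2\pi}\int\langle v,U(z)g\rangle\,\hat U(z)\xi_p\,dz.
\]
The coefficient $\langle v,U(z)g\rangle$ decays rapidly in $z$, so Lemma \ref{weyl} gives
\begin{equation}\label{covariance}
\|\hat U(w)\mcw v-\mcw U(w)v\|\le Ch^{1/2}|w|(1+|w|)\|v\|_\sch.
\end{equation}
Expand the second entry of $\langle\mcw v,\mcw v\rangle$ and apply (\ref{covariance}). Moyal's identity $\frac1{2\pi}\int\langle U(z)g,v\rangle U(-z)v\,dz=\|v\|^2g$ then yields
\begin{equation}\label{isometry}
\|\mcw v\|^2=\langle\mcw g,\xi_p\rangle\|v\|^2+\mco(h^{1/2}\|v\|^2_\sch).
\end{equation}
The factor $\langle\mcw g,\xi_p\rangle=\frac1{2\pi}\int e^{-|z|^2/4}\langle\hat U(z)\xi_p,\xi_p\rangle dz$ has a positive limit.

Let $0<\tau<1$. By (\ref{transfer}) and (\ref{covariance}), $\mcw$ intertwines the functions $\Theta,\chi$ of $D/\tau$ and $\epsilon y/\tau$ with those of $\hat D/\tau$ and $\epsilon\hat y/\tau$, up to $Ch^{1/2}\tau^{-2}\|v\|_\sch$. Also,
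\[
\|\chi(y/\tau)v\|+\|\chi(D/\tau)v\|\le C\tau^{1/2}\|v\|_\sch.
\]
With (\ref{sharp}) and (\ref{isometry}), we get
\[
\|(P+Q-1-\mu)\mcw v\|\le C\|L_\epsilon v\|+C(\tau^{1/2}+h^{1/4}\tau^{-C})\|v\|_\sch.
\]
We let $\tau$ be a small power of $h$, so that the last term is $\mco(h^\delta\|v\|_\sch)$.

Now take $v=\chi(\Lambda^{-1}\log|y|)u_\epsilon$ with $\Lambda$ large. Then $\|v\|\asymp\Lambda^{1/2}$ and $\|v\|_\sch\le Ce^{C\Lambda}$. Since $L_\epsilon u_\epsilon=0$, only the commutator of $\one_{D>0}$ with the cutoff contributes to $L_\epsilon v$. With $t=\log|y|$, this gives
\[
|y|^{1/2}|L_\epsilon v(y)|\le C\int\frac{|\chi((t+r)/\Lambda)-\chi(t/\Lambda)|}{|\sinh(r/2)|}\,dr.
\]
The numerator has $L^2(dt)$ norm at most $C|r|\Lambda^{-1/2}$, so $\|L_\epsilon v\|\le C\Lambda^{-1/2}$. If $\Lambda$ is a sufficiently small multiple of $\log k$, we conclude that
\[
\|(P+Q-1-\mu)\mcw v\|\le C\Lambda^{-1}\|\mcw v\|,\qquad\mcw v\neq0.\qedhere
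\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
Choose $\varphi_0$ and unit vectors $u,v\in\CC^2$ such that $\langle f(P_0,P_{\varphi_0})u,v\rangle=M_f$.

Suppose that $0<\varphi_0<\frac\pi2$. The smooth function $\Re\langle f(P_0,P_\varphi)u,v\rangle$ has an interior maximum at $\varphi_0$. Hence $\|f(P_0,P_\varphi)\|\ge M_f-C(\varphi-\varphi_0)^2$. By Claim \ref{dense}, some principal angle satisfies $|\varphi-\varphi_0|\le C/\log k$, which proves the theorem in this case.

Otherwise $M_f=|f(a,b)|$ for some $a,b\in\{0,1\}$. Since $dF$ and $dG$ are independent at $p$, there is a point $x$ where $(2a-1)F$ and $(2b-1)G$ are both positive. By (T3), $(P-a)\xi_x$ and $(Q-b)\xi_x$ are $\mco(h^{1/2})$. Thus $\|f(P,Q)\|\ge M_f-\mco(h^{1/2})$.
\end{proof}

\section{Proof of Theorem \ref{rule}}
We compare $(P,Q)$ with $(\Pi_+,\one_E)$ on $\Sigma$, and $(Q,P)$ with the corresponding pair on $\Sigma'$. The idea of sending eigensections to Fourier modes is from \cite{S2,S3}, where it gives strong convergence. We need estimates on more than $k^{1/2}$ modes, so that the two models overlap near $X$. The rule is the condition that their solutions agree on the overlap.

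\subsection{Eigensections near $\Sigma$}\label{ladder}
This subsection is a rough form of Bohr--Sommerfeld theory (compare \cite{C2}). We include the proof in order to allow several components.

Choose $t_*>0$ so that $F$ has no critical value in $[-5t_*,5t_*]$. The components $\mcn_1,\mcn_2,\dots$ of $\{|F|<4t_*\}$ are annuli. Each has coordinates $(F,\theta)$ with $\{F,\theta\}=\nu(F)$ and $\nu(0)=\nu$. We take $t_*$ so small that $|\nu(t)/\nu-1|<0.01$.

Let $\Pi=\one_{[-\bar t,\bar t]}(A)$, where $\bar t=\bar t(k)\in[2t_*,3t_*]$ is chosen so that $\pm\bar t$ are at distance at least $h^2$ from $\sigma(A)$. Let $Y=T_k(g)$, where $g$ is real and equals the integer $m$ on $\mcn_m$. By (T1) and (T2), the operators $[A,Y]\Pi$ and $\prod_m(Y-m)\Pi$ are $\mco(h^\infty)$. Written in an eigenbasis of $A$, the first estimate gives $[Y,\Pi]=\mco(h^\infty)$.

Thus the spectrum of $\Pi Y\Pi$ on $\operatorname{Im}\Pi$ lies within $\mco(h^\infty)$ of the integers $m$. The corresponding spectral projections $\Pi_m$ sum to $\Pi$ and commute with $A$ up to $\mco(h^\infty)$. We replace $A$ by
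\[
A(1-\Pi)+\sum_m\Pi_mA\Pi_m.
\]
This changes $A$ by $\mco(h^\infty)$. For non-resonant $k$ it also changes $P$ by $\mco(h^\infty)$. If $\Sigma$ is connected, it changes nothing.

If the full symbol of $T$ vanishes on $\mcn_m$, then $T\Pi_m=\mco(h^\infty)$. Indeed, the full symbol of $T\prod_{l\ne m}(Y-l)$ vanishes on all the annuli. If only the principal symbol vanishes on $\mcn_m$, then $T\Pi_m=\mco(h)$. Similarly, (T2) gives
\begin{equation}\label{weyllaw}
\trace(a(A)\Pi_m)=\frac1h\int\frac{a(t)}{\nu(t)}\,dt+\mco(1),\qquad a\in C_c^\infty(-2t_*,2t_*).
\end{equation}

Fix $m$. Let $Z_l=T_k(\tilde\chi e^{il\theta})$, where $0\le\tilde\chi\le1$ equals $1$ on $\mcn_m$ and is supported in a slightly larger annulus.

\begin{lemma}\label{spacing}
The eigenvalues of $A$ on $\operatorname{Im}\Pi_m$ that lie in $(-t_*/2,t_*/2)$ are simple. Number them $\dots<t_{-1}\le0<t_0<\dots$. Then
\[
t_{n+1}-t_n=h\nu(t_n)+\mco(h^2),\qquad t_n=h\nu n+\mco(h+h^2n^2).
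\]
Unit eigensections $\psi_n$ can be chosen so that for $|n|,|l|\le h^{-2/3}$,
\[
Z_l\psi_n=\psi_{n+l}+\mco\left(h(1+|l|)^C\right).
\]
\end{lemma}
\begin{proof}
Let $Z=Z_1$. On $\operatorname{Im}\Pi_m$ we have $Z^*Z=1+\mco(h)$ and $[A,Z]=hZ\nu(A)+\mco(h^2)$. So if $\psi\in\operatorname{Im}\Pi_m$ is a unit eigenvector with eigenvalue $|t|<\frac32t_*$, then
\begin{equation}\label{raise}
(A-t-h\nu(t))Z\psi=\mco(h^2),\qquad(1-\Pi_m)Z\psi=\mco(h^2).
\end{equation}

Suppose that an interval $I_0\subset(-t_*,t_*)$ of length at most $\frac23h\nu$ contains two eigenvalues, counted with multiplicity. Let $I_{l+1}$ be the $Kh^2$-neighborhood of the image of $I_l$ under $t\mapsto t+h\nu(t)$. By (\ref{raise}), $Z$ maps two orthonormal eigenvectors for $I_l$ to almost orthonormal vectors within $C/K$ of the spectral subspace for $I_{l+1}$. For a large fixed $K$, each $I_l$ therefore contains two eigenvalues.

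The lengths grow by $\mco(h^2)$ per step. For a small fixed $\eta$, the intervals with $l\le\eta/h$ are thus disjoint, and they lie in an interval of length $1.1\eta\nu$. That interval contains at least $2\eta/h$ eigenvalues, contradicting (\ref{weyllaw}).

So all gaps in $(-t_*,t_*)$ exceed $\frac23h\nu$. By (\ref{weyllaw}) there is an eigenvalue in $(-t_*,-t_*/2)$. Now (\ref{raise}) gives the spacing, and also $Z\psi_n=\psi_{n+1}+\mco(h)$ after an inductive choice of phases. The statement for $Z_l$ follows by induction on $|l|$, using (T1) and $Z_0\psi_n=\psi_n+\mco(h^\infty)$.
\end{proof}

This defines the section $\psi_0$ of each component. In the rest of this section, $k$ is non-resonant.

\subsection{The $L^2(\Sigma)$ model}
Choose a vector field $\Xi=\nu\partial_F+\beta(\theta)\partial_\theta$ along $\Sigma$ with $\Xi G=0$ near $X$. This is possible by transversality. Replacing $\theta$ from the outset by $\theta+CF$, we may assume that $\beta>0$.

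For $p\in X$ choose a cutoff $0\le\rho_p\le1$ on $\Sigma$, equal to $1$ near $p$. We take the supports to be short disjoint arcs on which $\Xi G=0$.

Let $e_n=e^{in\theta}/\sqrt{2\pi}$. On each component, put $W_0e_n=\psi_n$ for $|n|\le h^{-2/3}$, and $W_0e_n=0$ otherwise. Define
\[
W=W_0V:L^2(\Sigma)\to\mch_k,\qquad V=e^{-ihH/2},\quad H=D\beta D.
\]
The unitary $V$ corrects for the slope of $\Sigma'$ in the coordinates $(F,\theta)$. Write
\[
\|u\|_{(a)}=\|(1+h^a|D|)^{15}u\|.
\]

\begin{claim}\label{model}
\begin{enumerate}
\item $We_0=\psi_0$, $\ PW=W\Pi_+{}+\mco(h)$, and $\|u-W^*Wu\|\le Ch\|u\|_{(0.6)}$.
\item $\|DW^*\phi\|\le C(h^{-1}\|A\phi\|+\|\phi\|)$ and $\|\phi-WW^*\phi\|\le Ch^{-1/3}\|A\phi\|$.
\item If $T$ has principal symbol $g$, then
\[
TWu=W\left(g|_\Sigma+h(\Xi g)D\right)u+\mco(h^{2/3}\|u\|_{(0.6)}).
\]
\item $QWu=W\one_Eu+\mco(h^{1/40}\|u\|_{(0.55)})$.
\end{enumerate}
\end{claim}
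\begin{proof}
Since $H$ is elliptic, $e^{itH}$ is bounded on each Sobolev space uniformly in $t$, hence also for the norms $\|\cdot\|_{(a)}$. The operator $[\Pi_+,H]=D[\Pi_+,\beta]D$ is bounded, so $[\Pi_+,V]=\mco(h)$. Also $He_0=0$. Parts 1 and 2 now follow from Lemma \ref{spacing}.

For part 3, work on one component and consider $W_0$ first. Modes with $|n|>\frac12h^{-2/3}$ contribute $\mco(h\|u\|_{(0.6)})$ to both sides, so we may discard them. Write $g=g^0(\theta)+Fg^1(\theta)+F^2g^2$ on $\mcn_m$, and extend the $g^l$ using $\tilde\chi$. On $\operatorname{Im}\Pi_m$,
\[
T=T_k(g^0)+T_k(g^1)A+T_k(g^2)A^2+\mco(h).
\]
Expanding $g^0,g^1$ in Fourier series and using Lemma \ref{spacing}, we find
\[
TW_0u=W_0(g^0+h\nu g^1D)u+\mco\left(h\|\hat u\|_{\ell^1}+h^2\|u\|_{H^2}\right).
\]
By Cauchy--Schwarz, the error is $\mco(h^{2/3}\|u\|_{(0.6)})$. The operators $[H,[H,g^0]]$ and $[H,g^1D]$ have order two. Taylor's formula therefore gives
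\begin{multline*}
V^*(g^0+h\nu g^1D)Vu\\=\left(g^0+h(\nu g^1+\beta\partial_\theta g^0)D\right)u+\mco(h\|u\|+h^2\|u\|_{H^2}).
\end{multline*}
This proves part 3.

For part 4, split $u$ using $\sum\rho_p$. Suppose first that $u$ is supported where $\Xi G=0$. The same then holds for $e^{itG}u$, so part 3 and Duhamel's formula give
\[
\|(e^{itB}W-We^{itG})u\|\le Ch^{2/3}|t|(1+h^{0.6}|t|)^{15}\|u\|_{(0.6)}.
\]
Take $\tau=h^{0.6}$. By (\ref{transfer}), $W$ intertwines the functions $\Theta,\chi$ of $G/\tau$ with those of $B/\tau$ on $u$, up to $Ch^{1/15}\|u\|_{(0.6)}$. Moreover,
\[
\|\chi(G/\tau)u\|\le C\tau^{1/2}\|u\|_\infty\le Ch^{0.3-0.275}\|u\|_{(0.55)}.
\]
Now (\ref{sharp}) gives the estimate.

If $u$ is supported away from $X$, use the same argument with a small fixed $\tau$. In that case $\chi(G/\tau)u=0$, and the cruder bound $(BW-WG)v=\mco(h^{0.4}\|v\|_{(0.6)})$ suffices.
\end{proof}

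\subsection{The overlap of the two models}
Fix $p\in X$, and abbreviate $\epsilon=\epsilon_p$, $c=c_p$. Put $\Delta_p=\nu\sqrt{h/c}$, and define contractions from $L^2(\RR)$ by
\[
\mcd_pv(\theta)=\Delta_p^{-1/2}\rho_p(\theta)\,v\left(\frac{\theta-\theta_p}{\Delta_p}\right),\qquad W_p=W\mcd_p.
\]
We have $\one_E\mcd_p=\mcd_p\one_{\epsilon y>0}$. In the variable $\theta$, the operator $\Pi_+\rho_p-\rho_p\one_{D>0}$ has a bounded kernel. Hence
\begin{equation}\label{hilbert}
\|(\Pi_+\mcd_p-\mcd_p\one_{D>0})v\|\le Ch^{1/4}\|v\|_{L^1}.
\end{equation}
Since $\partial_\theta G(p)=\epsilon c/\nu$, Claim \ref{model}(3) gives
\begin{equation}\label{local}
\frac A{\sqrt{hc}}W_pv=W_pDv,\qquad\frac{\epsilon B}{\sqrt{hc}}W_pv=W_p\,yv,
\end{equation}
up to errors $\mco(h^{1/6}\|v\|_\sch)$. By symmetry, (\ref{local}) also holds with $W'_p\mcf_\epsilon$ in place of $W_p$. We show that these two maps agree up to a phase.

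\begin{lemma}\label{overlap}
Let $\alpha_p=\vartheta_p+\epsilon(\frac{\varphi_p}2-\frac\pi4)$. Then
\[
\|W_pv-e^{i\alpha_p}W_p'\mcf_\epsilon v\|\le Ch^\delta\left(\|v\|+\||y|^{1/4}v\|+\||D|^{1/4}v\|\right).
\]
\end{lemma}
\begin{proof}
\emph{Step 1: the coherent state is a Gaussian.}
Define $\kappa\in\CC$ by $\partial F=i\epsilon\kappa\,\partial G$ at $p$. By (T3), the operator $K=A-i\epsilon\kappa B$ satisfies $K\xi_p=\mco(h)$. Hence
\[
2hc\,\Re\kappa+o(h)=\langle[K,K^*]\xi_p,\xi_p\rangle\ge-Ch^2.
\]
Transversality excludes $\Re\kappa=0$, so $\Re\kappa>0$. The gradients of $F$ and $G$ form the angle $\pi-\varphi_p$, and it follows that $\arg\kappa=\epsilon(\frac\pi2-\varphi_p)$. Note also that $\kappa'=1/\kappa$.

Choose $g\in C^\infty(M)$ as follows. On the component of $\Sigma$ through $p$, let $g=e^{i(\theta-\theta_p)}-1$ and $\Xi g=-\nu^2/(c\kappa)$. On the others, let $g=1$ and $\Xi g=0$. Then $dg(p)$ is proportional to $dF-i\epsilon\kappa\,dG$, so $T_k(g)\xi_p=\mco(h)$.

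Let $u=W^*\xi_p$. By Claim \ref{model}(2), $\xi_p=Wu+\mco(h^{1/6})$, and the modes $|n|>h^{-0.55}$ of $u$ have total norm $\mco(h^{0.05})$. To treat the remaining modes, apply Claim \ref{model}(3) to $T_k(\bar g)$ and take adjoints. On the other components, these modes have norm $\mco(h^{2/3})$. On the component through $p$, write $u=\sum a_ne_n(\theta-\theta_p)$. Then
\[
\sum_{|n|\le2h^{-0.55}}\left|a_{n-1}-(1+\Delta_p^2n/\kappa)a_n\right|^2=\mco(h^{4/3}).
\]
In this range, $|1+\Delta_p^2n/\kappa|$ is at least $1$ for $n>0$ and at most $1$ for $n\le0$. So errors are not amplified when the recurrence is solved outwards from $n=0$. For $|n|\le h^{-0.55}$ we obtain
\[
a_n=a_0e^{-\Delta_p^2n^2/2\kappa}\left(1+\mco(h^{0.35})\right)+\mco(h^{2/3}|n|^{1/2}).
\]
The last term has $\ell^2$ norm $\mco(h^{0.1})$.

Let $g_\kappa=e^{-\kappa y^2/2}$. The coefficients of $\mcd_pg_\kappa$ are $(\Delta_p/\kappa)^{1/2}e^{-\Delta_p^2n^2/2\kappa}$, up to $\mco(h^\infty)$ in $\ell^2$. Also $a_0=\langle\xi_p,\psi_0\rangle$. Therefore
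\[
\xi_p=\langle\xi_p,\psi_0\rangle(\kappa/\Delta_p)^{1/2}\,W_pg_\kappa+\mco(h^\delta).
\]
In particular $\psi_0(p)\ne0$.

\emph{Step 2: the phase.}
Since $\mcf_\epsilon g_\kappa=\kappa^{-1/2}g_{1/\kappa}$, the same computation on $\Sigma'$ gives
\[
\xi_p=\langle\xi_p,\psi'_0\rangle(\Delta_p')^{-1/2}\,W'_p\mcf_\epsilon g_\kappa+\mco(h^\delta).
\]
Both $W_pg_\kappa$ and $W_p'\mcf_\epsilon g_\kappa$ have norm $\|g_\kappa\|+\mco(h)$. The lemma thus holds for $v=g_\kappa$, with the phase $\vartheta_p-\frac12\arg\kappa=\alpha_p$.

\emph{Step 3: general $v$.}
Let $\mathsf a=(2\Re\kappa)^{-1/2}(D-i\kappa y)$. Consider the orthonormal Hermite basis given by $v_0=g_\kappa/\|g_\kappa\|$ and $\mathsf a^*v_l=\sqrt{l+1}\,v_{l+1}$. Put $z_l=\langle W_pv_l,W'_p\mcf_\epsilon v_l\rangle$.

By (\ref{local}) we can move $\mathsf a^*$ from the first entry to the second, which gives $z_{l+1}=z_l+\mco(h^{1/6}(l+1)^C)$. Hence $z_l=e^{i\alpha_p}+\mco(h^\delta(l+1)^C)$. Since both maps are contractions,
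\[
\|W_pv_l-e^{i\alpha_p}W'_p\mcf_\epsilon v_l\|^2\le2-2\Re(e^{-i\alpha_p}z_l)\le Ch^\delta(l+1)^C.
\]
Summation over $l$ gives the bound $Ch^\delta\|v\|_\sch$ for Schwartz $v$.

Finally, suppose that the norm in the statement is at most $1$. Then $\chi(y/R)\chi(D/R)v$ is within $CR^{-1/4}$ of $v$, and its Schwartz seminorms grow polynomially in $R$. We conclude by taking $R$ to be a small power of $k$.
\end{proof}

For $b,b'\in\CC^X$ we introduce the rescaled amplitudes
\[
\tilde b_p=\Delta_p^{i\epsilon_ps}b_p,\qquad\tilde b'_p=(\Delta'_p)^{-i\epsilon_ps}b'_p.
\]
The definition of $\tau_p$ is exactly such that
\begin{equation}\label{matching}
|\tilde b_p'-e^{i\alpha_p}\varpi_{\epsilon_p}\tilde b_p|=|b'_p-\tau_pb_p|.
\end{equation}

\subsection{Eigenvalues and roots}
Let $m=\#X/2$. The matrix $k^{-2is}\mcs_k(s)$ is unitary and analytic in $s$, and its derivative is bounded uniformly in $k$. Thus the eigenvalues of $\mcs_k(s)$ are $e^{i\Omega_1(s)},\dots,e^{i\Omega_m(s)}$, where the $\Omega_l$ are analytic and
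\begin{equation}\label{speed}
\partial_s\Omega_l=2\log k+\mco(1).
\end{equation}
The roots are the solutions of $\Omega_l(s)\in2\pi\ZZ$.

Let $\mathcal Z(s,r)$ count the roots in $[s-r,s+r]$. Let $\mathcal E(s,r)$ count the eigenvalues of $PQP$ in the image of that interval under $\lambda(\cdot)$.

\begin{claim}\label{twosided}
There is $\delta_0>0$ such that for every $\eta>0$, all large non-resonant $k$ and all $h^{2\delta_0}\le r\le h^{\delta_0}$,
\[
\mathcal Z(s,r)\le\mathcal E(s,h^{-\eta}r),\qquad\mathcal E(s,r)\le\mathcal Z(s,h^{-\eta}r).
\]
\end{claim}

The exponents in the errors $\mco(h^\delta)$ below do not depend on $\eta$ or $r$. We choose $\delta_0$ so small that all these errors are $\mco(h^{2\delta_0})$, hence $\mco(r)$. We may assume $\eta<\delta_0/3$.

\begin{proof}[Proof of the first inequality]
We construct approximate eigenvectors of $P+Q$. Given $b_+\in\CC^{X_+}$, set
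\[
b_-=Sb_+,\qquad b'_-=\tau_-b_-,\qquad b'_+=S'b'_-.
\]
Then $|b'-\tau b|=|(1-\mcs_k(s))b_+|$. In the estimates we normalize $|b_+|=1$.

By Lemma \ref{circle}, the function $\Upsilon=(1+\mu^{-1}\one_E)\Phi_b$ satisfies $(\Pi_++\one_E-1-\mu)\Upsilon=0$. We remove its singularities by setting
\[
\Upsilon_0=\Big(1-\sum_p\chi\big((\theta-\theta_p)/\Delta_p\big)\Big)\Upsilon.
\]
This function is smooth, and $\|\Upsilon_0\|_{(0.55)}=\mco(\sqrt{\log k})$. By (\ref{singularity}),
\[
\Upsilon-\Upsilon_0=\sum_p\tilde b_p\mcd_p(\chi u_{\epsilon_p})+\mco(h^{1/4}),
\]
where the error is measured in $L^2$. So (\ref{hilbert}) and Claim \ref{model} give
\[
(P+Q-1-\mu)W\Upsilon_0=-\sum_p\tilde b_pW_p\mathfrak r_{\epsilon_p}+\mco(h^\delta).
\]
The same holds with primes. Lemmas \ref{line} and \ref{overlap} also give
\[
(P+Q-1-\mu)W_p\omega_{\epsilon_p}=W_p\mathfrak r_{\epsilon_p}+e^{i\alpha_p}\varpi_{\epsilon_p}W'_p\mathfrak r_{-\epsilon_p}+\mco(h^\delta).
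\]
Define, linearly in $b_+$,
\[
\Psi=W\Upsilon_0+W'\Upsilon_0'+\sum_p\tilde b_pW_p\omega_{\epsilon_p}.
\]
Adding these formulas and using (\ref{matching}), we obtain
\[
\|(P+Q-1-\mu)\Psi\|\le C|(1-\mcs_k(s))b_+|+Ch^\delta.
\]

To bound $\Psi$ from below, take $g\in C^\infty(M)$ which vanishes near $\Sigma'$, but does not vanish identically on any component of $\Sigma$. By Claim \ref{model}(3), $T_k(g)\Psi=W(g\Upsilon)+o(1)$. Since $\|W(g\Upsilon)\|=\|g\Upsilon\|+o(1)$, we get $\|\Psi\|\ge1/C$.

By (\ref{speed}), there is a subspace of dimension $\mathcal Z(s,r)$ on which $\|1-\mcs_k(s)\|\le Cr\log k$. By the min-max principle, $P+Q$ has at least that many eigenvalues within $Cr\log k$ of $1+\mu$.
\end{proof}

\begin{proof}[Proof of the second inequality]
Let $\psi$ be a unit vector in the spectral subspace counted by $\mathcal E(s,r)$. Then $P\psi=\psi$ and $(PQ-\lambda)\psi=\mco(r)$. The vector $\psi'=\mu^{-1}Q\psi$ satisfies
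\[
\|\psi'\|=1+\mco(r),\qquad P\psi'=\mu\psi+\mco(r),\qquad(QP-\lambda)\psi'=\mco(r).
\]

\emph{Step 1: the amplitudes of $\psi$.}
Let $u=\Pi_+W^*\psi=W^*\psi+\mco(h)$. Put $\chi_1=\chi(h^{0.55}D)$ and $\chi_2=\chi(h^{0.52}D)$. We have
\begin{gather*}
\Pi_+(\one_E-\lambda)\chi_1u=r_1+r_2,\\
r_1=\chi_1\Pi_+(\one_E-\lambda)u,\qquad r_2=\Pi_+[\one_E,\chi_1]u.
\end{gather*}
Taking adjoints in parts 1 and 4 of Claim \ref{model} gives $\|r_1\|_{L^2}=\mco(r)$.

With $N=h^{-0.55}$, the convolution kernel of $\chi_1$ is $\mco(N(1+N|\theta|)^{-3})$. The kernel of the commutator is supported on pairs of points separated by $X$. By Cauchy--Schwarz,
\[
|[\one_E,\chi_1]u(\theta)|\le CN^{1/2}(1+N\dist(\theta,X))^{-2}.
\]
Hence $\|r_2\|_{L^{4/3}}=\mco(h^{0.55/4})$. Young's inequality gives
\begin{equation}\label{young}
\|\chi_2\|_{L^q\to L^2}\le Ch^{-0.52(1/q-1/2)},\qquad1<q<2.
\end{equation}
By Lemma \ref{circle}, $\chi_1u=\Phi_b+\mathcal Gr_1+\mathcal Gr_2$, where $b$ depends linearly on $\psi$. Apply (\ref{young}) with $q$ close to $2$ for $r_1$, and with $q=\frac43$ for $r_2$. This yields
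\begin{equation}\label{structure}
\|\chi_2(u-\Phi_b)\|=\mco(h^{-\eta}r).
\end{equation}
On each component, $R$ is determined by the first $l$ Taylor coefficients of $Rw$, so $b=\mco(1)$. In the same way, $\psi'$ has amplitudes $b'$ on $\Sigma'$.

\emph{Step 2: the amplitudes match.}
Fix $p$ and write $\epsilon=\epsilon_p$. For Schwartz $v$, the function $(1-\chi_2)\mcd_pv$ is uniformly $\mco(h^\infty)$. Thus (\ref{structure}) and (\ref{singularity}) give
\[
\langle\psi,W_pv\rangle=\tilde b_p\langle\phi_\epsilon,v\rangle+\mco(h^{-\eta}r),
\]
and likewise with primes.

Let $v$ be $\phi_\epsilon$ times a fixed non-negative bump function supported in $\{\epsilon y>0\}$. Then $\langle\phi_\epsilon,v\rangle\ge1/C$ and $QW_pv=W_pv+\mco(h^\delta)$. By Lemmas \ref{overlap} and \ref{line}(1), the following equalities hold up to $\mco(h^{-\eta}r)$:
\[
\tilde b_p\langle\phi_\epsilon,v\rangle=\mu\langle\psi',W_pv\rangle=\mu e^{-i\alpha_p}\tilde b'_p\langle\phi_{-\epsilon},\mcf_\epsilon v\rangle=e^{-i\alpha_p}\varpi_\epsilon^{-1}\tilde b_p'\langle\phi_\epsilon,v\rangle.
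\]
By (\ref{matching}), $b'=\tau b+\mco(h^{-\eta}r)$. Since $b_-=Sb_+$ and $b'_+=S'b'_-$, we get
\begin{equation}\label{nearkernel}
(1-\mcs_k(s))b_+=\mco(h^{-\eta}r).
\end{equation}

\emph{Step 3: the amplitudes are not small.}
We claim that $|b_+|\ge h^\eta/C$. Otherwise $b$ and $b'$ are $o(h^\eta)$ along some sequence. Since $\|\Phi_b\|_{L^q}\le C_q|b|$ for $q<2$, (\ref{young}) and (\ref{structure}) give $\chi_2u=o(1)$.

Let $\tau=h^{0.49}$ and $\phi=\chi(A/\tau)^2\psi$. By Claim \ref{model}(2), $\phi=W\chi_2W^*\phi+\mco(h^{0.01})$. Hence
\[
\|\chi(A/\tau)\psi\|^2=\langle\psi,\phi\rangle=o(1).
\]
Similarly $\chi(B/\tau)\psi'=o(1)$.

Put $\tilde P=\Theta(A/\tau)$ and $\tilde Q=\Theta(B/\tau)$. By (\ref{sharp}), $\tilde P\psi=\psi+o(1)$ and $\tilde Q\psi'=\psi'+o(1)$. Since $\tilde P=\tilde PP$ and $\tilde Q=\tilde QQ$, it follows that
\[
\tilde Q\tilde P\psi=\mu\psi'+o(1),\qquad\tilde P\tilde Q\psi=\mu^2\psi+o(1).
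\]
The norms of these vectors differ by $\mu-\mu^2+o(1)$. But two applications of (\ref{transfer}) give $\|[\tilde P,\tilde Q]\|\le C\tau^{-2}\|[A,B]\|=\mco(h^{0.02})$. This contradiction proves the claim.

So $\psi\mapsto b_+$ is injective. By (\ref{nearkernel}), $\|1-\mcs_k(s)\|\le Ch^{-2\eta}r$ on its image. Since $\mcs_k(s)$ is unitary, at least $\mathcal E(s,r)$ of the phases $\Omega_l(s)$ lie within $Ch^{-2\eta}r$ of $2\pi\ZZ$. By (\ref{speed}), $\mathcal E(s,r)\le\mathcal Z(s,h^{-2\eta}r)$. As $\eta$ is arbitrary, this is the required inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rule}]
We apply Claim \ref{twosided} on a neighborhood of $I$, with $\eta=\delta_0/3m$. Let $r_l=h^{2\delta_0-3l\eta}$ for $0\le l\le m$.

By (\ref{speed}), an interval of length $1/\log k$ contains at most $m$ roots. Cut the ordered list of roots at every gap longer than $r_m=h^{\delta_0}$. Each group has at most $m$ roots. So for each group there is $l<m$ such that none of its internal gaps has length in $(r_l,r_{l+1}]$. Cut that group again at the gaps longer than $r_{l+1}$.

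A resulting cluster has diameter at most $mr_l$, and its distance from the other roots exceeds $r_{l+1}$. If it consists of $d$ roots and contains $s$, then
\[
d=\mathcal Z(s,mr_l)\le\mathcal E(s,2mh^{-\eta}r_l)\le\mathcal Z(s,2mh^{-2\eta}r_l)=d.
\]
The intervals of radius $2mh^{-\eta}r_l$ attached to different clusters are disjoint. By Claim \ref{twosided}, the parameter of each eigenvalue is within $h^{-\eta}r_0$ of a root, so it lies in one of these intervals. Matching inside each interval proves the theorem with $\delta=\delta_0$.
\end{proof}

\section{Proofs of Theorems \ref{count}, \ref{disjoint} and \ref{spin}}

\begin{proof}[Proof of Theorem \ref{count}]
By (\ref{speed}), the number of roots in $[s_1,s_2]$ is
\[
\frac{\#X}{2\pi}(s_2-s_1)\log k+\mco(1),
\]
locally uniformly in $s_1,s_2$. Since $s=\frac1{2\pi}\log\frac\lambda{1-\lambda}$, Theorem \ref{rule} gives the formula for non-resonant $k$.

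By Lemma \ref{spacing}, $A$ and $B$ have $\mco(1)$ eigenvalues in $[-2h,2h]$. So there is a fixed finite subset of $(0,1]$ which, for each large $k$, contains some $t$ such that $k$ is non-resonant for $A-th$, $B-th$. This shift changes $PQP$ by an operator of bounded rank, and hence changes $N_k$ by $\mco(1)$. The formula follows for all $k$.

For optimality, take $g(t)=1+at$ with $a>0$ in (\ref{normformula}). The function $(1+at)\sqrt{t(1-t)}$ has a unique maximum point $t_a$, which is non-degenerate. As $a$ varies, $t_a$ runs through $(\frac12,\frac34)$. For the corresponding $f$,
\[
M_f-\|f(P,Q)\|\ge C_a^{-1}\dist(t_a,\sigma(PQP))^2.
\]
By the counting formula, the points of $(\frac12,\frac34)$ within $\eta/\log k$ of $\sigma(PQP)$ form a set of measure at most $C\eta$. By Fatou's lemma, the same bound holds for the set of points having this property for all large $k$. For small $\eta$, some $t_a$ lies outside that set.
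\end{proof}

\begin{proof}[Proof of Theorem \ref{disjoint}]
For part 1, choose $t_*$ in Subsection \ref{ladder} so that the annuli of $F$ and of $G$ have disjoint closures. Let $\tilde P=\Theta(A/t_*)$ and $\tilde Q=\Theta(B/t_*)$. Then
\[
P=\tilde P+\sum_m\Pi_m(P-\tilde P)\Pi_m,\qquad Q=\tilde Q+\sum_l\Pi'_l(Q-\tilde Q)\Pi'_l.
\]
By (T2), the full symbol of $\tilde Q$ is locally equal to $0$ or $1$ outside $\{0\le G\le t_*\}$, and similarly for $\tilde P$. Hence, up to $\mco(h^\infty)$, we have $[\tilde P,\tilde Q]=0$ and $\Pi_m\Pi_l'=0$. To the same accuracy, $\tilde Q\Pi_m$ equals $0$ or $\Pi_m$, and $\tilde P\Pi'_l$ equals $0$ or $\Pi'_l$. So every term in the expansion of $[P,Q]$ is $\mco(h^\infty)$.

For part 2, the critical values of $x_3^2+\frac12x_1$ are $\pm\frac12$ and $\frac{17}{16}$, and the function is at most $\frac12$ on the equator. Thus the curves are regular and disjoint.

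Let $k$ be odd, so that $B$ is invertible. The unitary $e^{i\pi J_1}$ commutes with $A$ and conjugates $Q$ to $1-Q$. If $A$ is invertible, it follows that the spectrum of $PQP$ on $\operatorname{Im}P$ is symmetric about $\frac12$, with multiplicities. If in addition $P$ has odd rank, then $\frac12$ is an eigenvalue, and $\|[P,Q]\|=\frac12$ by (\ref{normformula}). This parity effect is akin to Polterovich's case $n\equiv2$ above.

In the eigenbasis of $J_3$, the operator $T_k(x_3^2+\frac12x_1)$ is tridiagonal with non-zero off-diagonal entries. Its spectrum is therefore simple, and the rank of $P$ changes parity whenever $a$ crosses an eigenvalue. By (T2), any open subinterval of $(\frac12,1)$ contains an eigenvalue for all large $k$.

Fix $k_0$, and consider the set of $a$ such that $A$ is invertible and $P$ has odd rank for some odd $k\ge k_0$. By the above, it is open and dense in $(\frac12,1)$. The intersection of these sets over all $k_0$ is the required residual set.
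\end{proof}

\begin{proof}[Proof of Theorem \ref{spin}]
Take $A=2h(J_3-\frac14)$ and $B=2h(J_1-\frac14)$. Then $P=P_{3,n}$, $Q=P_{1,n}$, and all large $k$ are non-resonant. The symbols are $F=x_3$ and $G=x_1$, and $[J_3,J_1]=iJ_2$ gives $\{F,G\}=-2x_2$. Hence $X_\pm=\{p_\pm\}$, where $p_\pm=(0,\mp1,0)$, and
\[
c_p=2,\qquad\nu=\nu'=2,\qquad\varphi_p=\tfrac\pi2.
\]
The two points are antipodal on both circles, so (\ref{amplitudes}) gives $S=S'=2^{2is}$.

We may take $\psi_0'=e^{-i\pi J_2/2}\psi_0$. Since $J_2\xi_{p_\pm}=\mp j\,\xi_{p_\pm}$, this gives $\vartheta_{p_\pm}=\mp\pi j/2$. Therefore
\[
\mcs_k(s)=\exp i\left(\pi j-\tfrac\pi2-2\gamma(s)+2s\log(2k)\right).
\]
Replacing $k$ by $n$ in the logarithm moves the roots by $\mco(1/n)$, and we obtain (\ref{spinrule}).

Let $\Lambda=\log(8n)+\gamma_E$. Since $\gamma(s)=-(\gamma_E+2\log2)s+\mco(s^3)$, the root of (\ref{spinrule}) closest to $0$ satisfies
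\[
|s|=\frac{\pi\dist(n-2,4\ZZ)}{4\Lambda}+\mco(\Lambda^{-4}).
\]
The formula for the commutator follows from (\ref{normformula}) and
\[
\sqrt{\lambda(1-\lambda)}=\frac1{2\cosh\pi s}=\frac12-\frac{\pi^2s^2}4+\mco(s^4).\qedhere
\]
\end{proof}

\section{Concluding remarks}
Taking the product of a surface with another quantized manifold changes only the multiplicities of the principal angles. Hence the rate in Theorem \ref{rate} cannot be improved in any dimension without further hypotheses.

Theorems \ref{count} and \ref{rule} require all intersections to be transversal. In particular, they do not cover the pair $P_{3,\alpha,n},P_{1,\alpha,n}$ at the single value $8\alpha^2=1$, although Theorem \ref{rate} does. They also concern only eigenvalues in compact subsets of $(0,1)$. Tangencies, eigenvalues tending to $0$ or $1$, and the counting law in higher dimensions are not treated here.

\end{document}
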